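\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\mbS}{\mathbb S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm i}
\newcommand{\vungoc}{V\~u Ng\d{o}c}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A Delzant construction for compact semitoric systems}
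\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Semitoric systems are classified by five invariants, but explicit compact examples have been found only for special polygons. This paper attaches to every compact marked semitoric polygon with $m$ marked points a complete intersection of $m$ trinomials in a toric variety. It proves that two components of the toric momentum map restrict to a semitoric system with the given marked polygon. If the coefficients of the trinomials may depend on the two integrals, then the same formula yields every compact semitoric system up to isomorphism, including those with multiply pinched fibers. Polynomial coefficients suffice to prescribe the twisting index and any finite part of the Taylor series.
\end{abstract}

\maketitle

\section{Introduction}

A four-dimensional \emph{integrable system} $(M,\om,F=(J,H))$ consists of a connected symplectic $4$-manifold and two Poisson commuting functions which are independent almost everywhere. If $M$ is compact and $F$ generates an effective torus action, then Delzant \cite{De} recovers the system from the polygon $F(M)$ by a formula: $M$ is a symplectic quotient of $\C^n$, and $J$ and $H$ are quadratic.

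In a \emph{semitoric system} only $J$ has to generate a circle action, and focus-focus singularities are allowed. These systems were classified by Pelayo \& \vungoc\ \cite{PVN09,PVN11} in the simple case and by Palmer \& Pelayo \& Tang \cite{PPT} in general. Three of the five invariants form the \emph{marked semitoric polygon}; the other two are the Taylor series and the twisting index. The existence half of the classification glues local models and does not give a formula.

Explicit compact systems have therefore been found one family at a time. The coupled angular momenta \cite{SZ} have one focus-focus point. Hohloch \& Palmer \cite[Theorem 1.1]{HP} gave the first example with two, on $\mbS^2\times\mbS^2$, and De Meulenaere \& Hohloch \cite{DMH} gave one with four. Le Floch \& Palmer \cite{LFP1,LFP2} found systems on Hirzebruch surfaces and for each type of strictly minimal polygon. Recently Mura \cite{Mu} constructed one system with $2n$ focus-focus points for each $n$. The general problem is to find an explicit system with a given marked polygon \cite{LFP1,LFP2}, or with a given list of invariants \cite[Question 6.1]{Pa}. In this paper we solve it for compact systems by a single formula.

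Let $\Delta$ be a compact marked semitoric polygon with marked points $(x_k,y_k)$, $1\le k\le m$, and with all cuts pointing up (see Definition~\ref{def:polygon}). We assume $m\ge1$, since $m=0$ is Delzant's case. Let $\Delta'$ be the image of $\Delta$ under $(x,y)\mapsto(x,y+\sum_k(x-x_k)_+)$, where $t_+:=\max(t,0)$. Let $\cB$, $\cT$ and $\cV$ index the bottom edges of $\Delta$, the top edges of $\Delta'$ and the vertical edges, respectively. Each edge is the zero set of an affine function $\ell_i$ which has primitive integral linear part and is nonnegative on the polygon. Put $a_i:=|\del_y\ell_i|$.

Consider $\C^n$ with one coordinate $z_i$ for each of these edges and two coordinates $u_k,v_k$ for each marked point. Let $Z\subset\C^n$ be the set of points for which there is $(x,y,w_1,\dots,w_m)\in\R^{m+2}$ with
\begin{equation}\label{eq:Z}
\begin{aligned}
\tfrac12|z_i|^2&=\ell_i(x,y)\quad(i\in\cB\cup\cV),&\qquad \tfrac12|u_k|^2&=w_k,\\
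\tfrac12|z_i|^2&=\ell_i\bigl(x,y+\textstyle\sum_kw_k\bigr)\quad(i\in\cT),&\tfrac12|v_k|^2&=w_k-x+x_k .
\end{aligned}
\end{equation}
The linear parts of the right hand sides define a homomorphism $\T^n\to\T^{m+2}$ with kernel $\K$. As in Delzant's construction, $\cX:=Z/\K$ is a toric variety, possibly singular, with momentum map $(x,y,w)$. Put $P:=\prod_{i\in\cT}z_i^{a_i}$ and $Q:=\prod_{i\in\cB}z_i^{a_i}$. For $\eps>0$ and $\varrho_1,\dots,\varrho_m>0$ define
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
&M:=\bigl\{u_kv_k=\eps\,(P-\varrho_ke^{-2\pi\ii k/m}Q)\ \text{ for }1\le k\le m\bigr\}\subset\cX,\\
&J:=x,\qquad H:=y,
\end{aligned}
\right.
\end{equation}
and let $\om$ be the restriction of the reduced form of $\cX$. Up to additive constants, $J$ and $H$ are diagonal quadratic forms. Our main result is the following.

\begin{theorem}\label{thm:intro1}
For every compact marked semitoric polygon there is an explicit $\eps_0>0$ with the following property. For each $0<\eps<\eps_0$ there are constants $\varrho_1,\dots,\varrho_m>0$ such that $(M,\om)$ is a compact K\"ahler surface and \eqref{eq:system} is a semitoric system with exactly $m$ focus-focus points and with the given marked polygon.
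\end{theorem}

Theorem~\ref{thm:intro1} is restated in more detail as Theorem~\ref{thm:constant}. There a closed formula for the $\varrho_k$ gives the polygon and the numbers $x_k$ exactly, and the heights up to an explicit error of order $\eps$. A fixed point argument then removes this error. Nothing is assumed about the isotropy of the circle action or about the position of the marked points, which may coincide.

Equation~\eqref{eq:system} still makes sense if each $\varrho_k$ is a function of $(x,y)$. This freedom accounts for the remaining invariants.

\begin{theorem}\label{thm:intro2}
Let $(M',\om',F')$ be a compact semitoric system with $m\ge1$ focus-focus points, simple or not, and let $\Delta$ be its marked polygon. For a suitable numbering of the marked points and all sufficiently small $\eps>0$ the following hold:
\begin{enumerate}
\item there are smooth functions $\varrho_k\colon\Delta\to\R^{>0}$ such that \eqref{eq:system} is a semitoric system isomorphic to $(M',\om',F')$;
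\item for every $N\ge1$ there are polynomials $\varrho_k(x,y)$ such that \eqref{eq:system} is semitoric and has the same marked polygon, the same twisting index and the same Taylor series up to order $N$ as $(M',\om',F')$.
\end{enumerate}
\end{theorem}

The functions in Theorem~\ref{thm:intro2} come from the implicit function theorem and are not given in closed form. We do not treat non-compact systems.

Several ingredients of \eqref{eq:system} are known in other settings. Trinomial equations of this shape present the Cox rings of rational $\C^*$-surfaces, see Hausen \& S\"u\ss\ \cite{HS}, and the way we split the polygon into concave pieces follows the divisorial polytopes of Ilten \& S\"u\ss\ \cite{IS}. Lagrangian fibrations on varieties of the form $uv=f(z)$ appear in Gross \cite{Gr}, Auroux \cite{Au} and Abouzaid \& Auroux \& Katzarkov \cite{AAK}, with a second integral derived from $|z|$. The analogous function $|P/Q|$ is unsuitable here, because it does not give non-degenerate singularities along the boundary. We use a second component of the ambient momentum map instead. Checking the singularities on the reduced spaces is the method of \cite{HP,LFP1}.

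\subsubsection*{Structure of the article:} Section~\ref{sec:def} collects the definitions and the results that we quote. Section~\ref{sec:family} gives conditions under which \eqref{eq:system} is semitoric and computes its polygon. Section~\ref{sec:constant} proves Theorem~\ref{thm:intro1} and contains examples. Section~\ref{sec:taylor} proves Theorem~\ref{thm:intro2}.

\section{Fundamental definitions}\label{sec:def}

Our conventions are $\om(X^f,\cdot)=-df$ and $\om_0=\frac{\ii}{2}\sum dz_\alpha\wedge d\bar z_\alpha$ on $\C^n$. We write $\langle z,z'\rangle:=\Re(\bar zz')$ for $z,z'\in\C$.

\subsection{Non-degenerate singular points}

We use the standard notions of non-degeneracy, see \cite{BF} or \cite[Section 2.1]{HP}. At a rank $1$ point, $L$ is the tangent line to the orbit and $L'$ is its symplectic orthogonal.

\begin{lemma}\label{lem:criterion}
Let $p$ be a singular point of a pair $(J,H)$ of commuting functions.
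\begin{enumerate}
\item A rank $0$ point is elliptic-elliptic if $d^2J$ and $d^2H$ are independent and their span contains a definite form. This holds if $d^2J$ is non-degenerate and indefinite and $d^2H$ is negative on the nonzero vectors of its null cone.
\item Let $p$ have rank $1$ and let $f$ be a nontrivial linear combination of $J$ and $H$ with $df(p)=0$. Then $p$ is elliptic-regular if $d^2f$ is definite on $L'/L$. This holds if $d^2f$ is semidefinite and its kernel is a symplectic plane.
\end{enumerate}
\end{lemma}

\begin{proof}
The centralizer of a definite form in $\mathfrak{sp}(4,\R)$ lies in a copy of $\mathfrak u(2)$, whose two-dimensional abelian subalgebras are Cartan subalgebras of elliptic-elliptic type. The second sentence of (1) is Finsler's lemma on pairs of quadratic forms. The first claim of (2) is the definition. For the second, the kernel contains $L$, so its symplectic complement represents $L'/L$.
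\end{proof}

\begin{theorem}[Eliasson's normal form \cite{El,MZ,VNW}]\label{thm:eliasson}
Let $p$ be a focus-focus point of $(J,H)$, where $J$ generates an effective circle action. Then there are Darboux coordinates $(U,V)\in\C^2$ centered at $p$ and a smooth function $E$ with $\del_yE>0$ such that
\[
J-J(p)=\tfrac12(|U|^2-|V|^2),\qquad E(J,H)=\Re(UV).
\]
For a smooth family of such germs, the coordinates and $E$ can be chosen to depend smoothly on the parameters.
\end{theorem}

We call $E$ an \emph{Eliasson function} at $p$. The statement with parameters $\lambda\in\R^d$ is the normal form for one focus-focus block and $d$ non-singular blocks \cite{El,MZ}, see also \cite[Theorem 2.2]{Wa}. To see this, make the symplectic forms constant by Darboux's theorem and regard $\lambda$ as additional integrals on $\R^4\times T^*\R^d$. Then restrict the normal form to the slice on which the variables conjugate to the non-singular components vanish. We will use this only for a real analytic family.

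\subsection{Semitoric systems}

A compact integrable system is \emph{semitoric} if $J$ generates an effective action of $\mbS^1=\R/2\pi\Z$ and every singular point is elliptic-regular, elliptic-elliptic or focus-focus. An \emph{isomorphism} is a symplectomorphism which pulls $(J',H')$ back to $(J,f(J,H))$, where $f$ is smooth and $\del_yf>0$. We write $M_j:=J^{-1}(j)/\mbS^1$.

By \vungoc\ \cite{VN07}, the fibers of $F$ are connected and there is a \emph{polygon map}. This is a homeomorphism $(x,y)\mapsto(x,I(x,y))$ from $F(M)$ onto a convex polygon $\Delta$, increasing in $y$, which gives action coordinates away from the vertical half-lines going up from the focus-focus values. It is unique up to adding an affine function of $x$ with integer slope to $I$. The number $2\pi(I(j,h_2)-I(j,h_1))$ is the area of $\{h_1\le H\le h_2\}$ in $M_j$. The images of the focus-focus points in $\Delta$ are the marked points. The resulting object is of the following kind \cite{VN07,PVN11,LFP1}.

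\begin{definition}\label{def:polygon}
A compact \emph{marked semitoric polygon} with upward cuts is a polygon
\[
\Delta=\{x_-\le x\le x_+,\ \phi_-(x)\le y\le\phi_+(x)\}
\]
with rational slopes, together with interior points $(x_k,y_k)$, $1\le k\le m$, repetitions allowed, such that:
\begin{enumerate}
\item $\Delta$ and $\Delta'$ are convex;
\item the vertices of $\Delta$ on the graph of $\phi_-$ are Delzant;
\item the vertices of $\Delta'$ on the graph of $\psi(x):=\phi_+(x)+\sum_k(x-x_k)_+$ are Delzant.
\end{enumerate}
\end{definition}

Here $\Delta'$ is the representative with downward cuts, and (3) restates the usual conditions on fake, hidden and Delzant corners.

Fix a marked point $(x_*,y_*)$. Let $C$ be the set of indices $k$ with $(x_k,y_k)=(x_*,y_*)$, and let $n_*$ be the number of indices with $x_k=x_*$ and $y_k<y_*$. The focus-focus points $p_k$, $k\in C$, lie on one fiber and are cyclically ordered by the flow of $H$. Let $E_k$ be Eliasson functions at these points. Put $t:=x-x_*$ and
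\[
K(t,E):=-\Im(z\log z-z),\qquad z=t+\ii E,\quad -\tfrac{3\pi}2<\arg z\le\tfrac\pi2 .
\]
The function $K$ is continuous, it is smooth for $E<0$, and
\begin{equation}\label{eq:K}
\del_EK=-\log|t+\ii E|,\qquad \eps K(t,E)=K(\eps t,\eps E)+\eps E\log\eps .
\end{equation}
By \cite{VN03,PT} and \cite[Section 2]{PPT}, the function
\begin{equation}\label{eq:S}
S:=2\pi(I+n_*t_+)-\sum_{k\in C}K(t,E_k)
\end{equation}
is smooth near the focus-focus value. The \emph{Taylor series} of the system are the expansions of $S$ and of the $E_l$, $l\in C$, in the coordinates $(t,E_k)$. The twisting index is determined by their linear terms \cite{PPT,AHP}. The normalization of $S$ in \cite{PPT} differs from ours by a multiple of $t$ that depends only on the marked polygon.

\begin{theorem}[Classification \cite{PVN09,PVN11,PPT}]\label{thm:classification}
Two compact semitoric systems are isomorphic if they have polygon maps with the same marked polygon and if, at each marked point, their Taylor series agree under a bijection of the focus-focus points which preserves the cyclic order.
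\end{theorem}

\section{A family of systems with a prescribed polygon}\label{sec:family}

In this section $\varrho_1,\dots,\varrho_m$ are positive smooth functions on $\Delta$, and $\chi_k:=\varrho_ke^{-2\pi\ii k/m}$. The $\chi_k$ are nonzero and pairwise distinct at every point.

\subsection{The system}

On $Z$ we have $w_k\ge(x-x_k)_+$. Hence $(x,y)\in\Delta$ and $Z$ is compact. The quotients $Q/P$ and $u_kv_k/P$ are the characters of $\T^{m+2}$ dual to $y$ and $w_k$. So the equations in \eqref{eq:system} are preserved by $\K$ and by the circle action generated by $x$. Where no coordinate vanishes, the form on $\cX$ is
\begin{equation}\label{eq:omega}
\om=dx\wedge d\theta_x+dy\wedge d\theta_y+\sum_kdw_k\wedge d\theta_k,
\end{equation}
where $\theta_y=\arg(Q/P)$, $\theta_k=\arg(u_kv_k/P)$, and $\theta_x$ is the argument of the character dual to $x$.

\begin{lemma}\label{lem:strata}
At each point of $M$ one of the following holds:
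\begin{itemize}
\item[(a)] $PQ\ne0$, and at most one product $u_kv_k$ vanishes;
\item[(b)] exactly one of $P,Q$ vanishes, and no product $u_kv_k$ vanishes;
\item[(c)] $P=Q=0$, the point $(x,y)$ is a vertex of $\Delta$ with $\phi_-(x)=\phi_+(x)$, and exactly one of $u_k,v_k$ vanishes for each $k$.
\end{itemize}
In all cases $\K$ acts freely, so $M$ lies in the smooth K\"ahler part of $\cX$. The point is fixed by $\mbS^1$ if and only if $u_k=v_k=0$ for some $k$, or $z_i=0$ for some $i\in\cV$, or two of the $z_i$ vanish. Otherwise its stabilizer is $\Z_{a_i}$ if $z_i=0$, and is trivial if no $z_i$ vanishes.
\end{lemma}

\begin{proof}
Cases (a) and (b) follow from the properties of the $\chi_k$. If $P=Q=0$ then all $u_kv_k$ vanish. Thus $w_k=(x-x_k)_+$ and $\phi_-(x)=y=\phi_+(x)$, so $x=x_\pm\ne x_k$.

Consider the linear parts in \eqref{eq:Z} that belong to the vanishing coordinates. The group $\K$ acts freely when they are part of a basis of $\Z^{m+2}$. The circles which they define then generate the stabilizer in $\T^{m+2}$, so the point is fixed when their span contains $dx$. In case (a) they are at most two of $dw_k$, $dw_k-dx$, $\pm dx$. In case (b) they belong to one edge, or to two adjacent edges, in $\cB\cup\cV$ or in $\cT\cup\cV$. In case (c) they include all $dw_k$ or all $dw_k-dx$, and modulo these the other two are the normals of $\Delta$ at the vertex. The claims now follow from Definition~\ref{def:polygon}.
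\end{proof}

Define
\[
q(x,y):=\prod_{i\in\cB}(2\ell_i(x,y))^{a_i/2},\qquad r(x,\tau):=\prod_{i\in\cT}\bigl(2\ell_i(x,\psi(x)-\tau)\bigr)^{a_i/2}\quad(\tau\ge0),
\]
and the constants
\[
a:=\sum_{i\in\cT}a_i,\qquad\tau_0:=\max(\phi_+-\phi_-),\qquad R:=\max_xr(x,\tau_0).
\]
On $Z$ we have $|Q|=q(x,y)$ and $|P|=r(x,\tau)$, where $\tau:=\psi(x)-y-\sum w_k\in[0,\tau_0]$. Since $\ell_i(x,\psi(x)-\tau)\ge a_i\tau$ for $i\in\cT$, we get
\begin{equation}\label{eq:rbound}
0<r_\tau\le\frac{aR}{2\tau}\qquad(0<\tau\le\tau_0).
\end{equation}
We write $\tau(x,\cdot)$ for the inverse function of $r(x,\cdot)$. Let
\[
G_k:=\chi_kq,\qquad\nu(t,f):=\tfrac12\bigl(\sqrt{t^2+|f|^2}-|t|\bigr)\quad(t\in\R,\ f\in\C).
\]
As a function of $f$, $\nu$ is convex and $\frac12$-Lipschitz, and $0\le\nu\le|f|/2$. For $(x,y)\in\Delta$ and $\zeta\in\C$ put $f_k:=\eps(\zeta-G_k)$, $\nu_k:=\nu(x-x_k,f_k)$ and
\begin{equation}\label{eq:Phi}
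\Phi(x,y,\zeta):=y-\phi_+(x)+\tau(x,|\zeta|)+\sum_k\nu_k .
\end{equation}
On $M\cap\{Q\ne0\}$ we use the invariant function $\zeta:=P\bar Q/|Q|$. There $f_k=u_kv_k\bar Q/|Q|$. We will assume that
\begin{equation}\tag{A1}\label{A1}
\del_y(\varrho_kq)>0\quad\text{and}\quad m\eps\,q\,|\del_y\varrho_k|<1\qquad\text{wherever }q>0,\text{ for all }k.
\end{equation}
This is automatic for constant $\varrho_k$.

\begin{lemma}\label{lem:fibers}
If $q(x,y)>0$, then $\zeta$ identifies $F^{-1}(x,y)/\mbS^1$ with the zero set of $\Phi(x,y,\cdot)$. If $q(x,y)=0$, then $F^{-1}(x,y)$ is one orbit. Under \eqref{A1} there is for each $k$ exactly one point $p_k\in M$ with $u_k=v_k=0$.
\end{lemma}

\begin{proof}
From \eqref{eq:Z} and $|u_kv_k|=|f_k|$ we get $w_k=(x-x_k)_++\nu_k$. So the definition of $\tau$ becomes $\Phi=0$. Conversely, a zero of $\Phi$ determines the moduli of all coordinates. The characters $P/Q$ and $u_kv_k/Q$ form a basis for $\T^{m+2}/\mbS^1$, and a vanishing coordinate removes only the basis element in which it occurs. Hence the orbits with given moduli correspond bijectively to the arguments of the nonzero numbers among $\zeta,f_1,\dots,f_m$. This proves the first claim. If $q=0$, then $\Phi$ is a strictly increasing function of $|\zeta|$ with exactly one zero, and the same argument applies with the characters $Q/P$ and $u_kv_k/P$.

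The points with $u_k=v_k=0$ correspond to the zeros of $y\mapsto\Phi(x_k,y,G_k(x_k,y))$. This function is negative at $\phi_-(x_k)$ and positive at $\phi_+(x_k)$. By \eqref{A1}, its $\tau$-term increases and each of the $m-1$ terms $\nu_l$, $l\ne k$, has derivative greater than $-1/m$. So it is strictly increasing.
\end{proof}

\begin{definition}
The pair $(\eps,\varrho)$ is \emph{admissible} if it satisfies \eqref{A1} and
\begin{equation}\tag{A2}\label{A2}
m\eps aR<4\tau(p_k)\qquad\text{for all }k.
\end{equation}
\end{definition}

Note that \eqref{A2} implies $m\eps aR<4\tau_0$. Finally, put
\[
\beta:=\frac1{r\,r_\tau},\qquad\gamma_k:=\frac{\eps^2}{2\sqrt{(x-x_k)^2+|f_k|^2}},\qquad\Gamma:=\beta+\sum_k\gamma_k,
\]
where $r=|\zeta|$, and define
\begin{equation}\label{eq:I}
D(x,y):=\{\zeta:\Phi(x,y,\zeta)\le0\},\qquad I(x,y):=\phi_+(x)-\frac1{2\pi}\int_{D(x,y)}\Gamma\,d^2\zeta .
\end{equation}
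The main result of this section is the following.

\begin{theorem}\label{thm:main}
If $(\eps,\varrho)$ is admissible, then:
\begin{enumerate}
\item \eqref{eq:system} is a compact semitoric system, and its focus-focus points are $p_1,\dots,p_m$;
\item $(x,I)$ is a polygon map with image $\Delta$.
\end{enumerate}
\end{theorem}

Theorem~\ref{thm:main} combines Propositions~\ref{prop:semitoric} and~\ref{prop:polygon}. For the rest of this section $(\eps,\varrho)$ is admissible.

\subsection{The symplectic structure}

For constant $\varrho$ the equations are holomorphic. The next lemma shows that \eqref{A1} is enough in general. We write $G_k':=\del_yG_k$ and $d_k:=|u_k|^2+|v_k|^2$, and $\nabla P$ for the holomorphic gradient. On $M\cap\{Q\ne0\}$ we have $\gamma_k=\eps^2/d_k$ and $\beta=|\nabla P|^{-2}$.

\begin{lemma}\label{lem:symplectic}
The equations in \eqref{eq:system} are transverse, and $M$ is a symplectic submanifold. At points with $Q\ne0$, $\nabla P\ne0$ and all $d_k>0$ we have
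\begin{equation}\label{eq:Xi}
\Xi:=1+\sum_k\gamma_k\Bigl\langle G_k-\frac1\Gamma\sum_l\gamma_lG_l,\ G_k'\Bigr\rangle\ge\frac1m .
\end{equation}
\end{lemma}

\begin{proof}
We first prove \eqref{eq:Xi}. Expanding gives
\[
\Gamma(\Xi-1)=\beta\sum_k\gamma_k\langle G_k,G_k'\rangle+\sum_{k<l}\gamma_k\gamma_l\langle G_k-G_l,G_k'-G_l'\rangle .
\]
Put $\kappa:=\del_y\log q>0$, so that $G_k'=\kappa G_k+q\,\del_y\chi_k$. By \eqref{A1}, the first sum is nonnegative and $\langle G_k-G_l,G_k'-G_l'\rangle\ge-\frac2{m\eps}|G_k-G_l|$. Moreover
\begin{equation}\label{eq:dk}
\eps|G_k-G_l|=|u_kv_k-u_lv_l|\le\tfrac12(d_k+d_l),
\end{equation}
which says that $\gamma_k\gamma_l|G_k-G_l|\le\frac\eps2(\gamma_k+\gamma_l)$. Thus $\Gamma(\Xi-1)\ge-\frac{m-1}m\sum\gamma_k$, and \eqref{eq:Xi} follows.

Now fix any $p\in M$ and put $c:=\chi(F(p))\in\C^m$ and $\sigma_k:=u_kv_k-\eps(P-c_kQ)$. Lift $p$ to $Z$ and identify $T_p\cX$ with the orthogonal complement of the complexified $\K$-orbit. The differential $d\sigma$ vanishes along that orbit, so the vectors $\overline{\nabla\sigma_k}$ lie in $T_p\cX$. Their Gram matrix is
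\[
\cG=\cG_0+\eps^2|\nabla Q|^2cc^*,\qquad\cG_0:=\operatorname{diag}(d_k)+\eps^2|\nabla P|^2\,\mathbf 1\mathbf 1^* .
\]
By Lemma~\ref{lem:strata} at most one $d_k$ vanishes, and then $P\ne0$. So $\cG_0$ is positive definite. Hence $W:=\ker d\sigma\subset T_p\cX$ is a complex $2$-plane and $d\sigma\colon W^\perp\to\C^m$ is an isomorphism. Since $X^x\in W$, the form $dx$ vanishes on $W^\perp$.

Let $n_x,n_y\in W^\perp$ be the preimages of $\eps Q\,\del_x\chi$ and $\eps Q\,\del_y\chi$. For $\xi\in W$ and $n\in W^\perp$, the linearized equations of $M$ read
\[
n+dx(\xi)\,n_x+dy(\xi+n)\,n_y=0 .
\]
Suppose that $1+dy(n_y)\ne0$. Then the equations are transverse, and $T_pM$ is the graph of a map $W\to W^\perp$ of the form $n'dx+n''dy$. The pullback of $\om$ to $W$ by the graph map is $\om+\om(n',n'')\,dx\wedge dy$. It has the same square as $\om|_W$, because $dy(X^x)=0$ gives $\om\wedge dx\wedge dy=0$ on $W$. So $T_pM$ is symplectic.

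It remains to show that $1+dy(n_y)>0$. If $Q=0$, then $n_x=n_y=0$. Otherwise $n_y=\sum\lambda_l\overline{\nabla\sigma_l}$ with $\lambda=\eps Q\,\cG^{-1}\del_y\chi$. Differentiating $\frac12|z_i|^2=\ell_i(x,y)$ along $n_y$ for some $i\in\cB$ gives $dy(n_y)=\eps^2q^2\Re(c^*\cG^{-1}\del_y\chi)$. Since $|\nabla Q|^2=\kappa q^2$, the formula for the inverse of a rank one perturbation yields
\[
1+dy(n_y)=\frac{1+\eps^2\Re(G^*\cG_0^{-1}G')}{1+\eps^2\kappa\,G^*\cG_0^{-1}G}.
\]
If $\nabla P\ne0$ and all $d_k>0$, then $\eps^2\cG_0^{-1}=(\gamma_k\delta_{kl}-\gamma_k\gamma_l/\Gamma)_{k,l}$, and the numerator is $\Xi\ge1/m$. In the other cases we increase $|\nabla P|^2$ and the $d_k$ slightly, which preserves the inequality \eqref{eq:dk}, and pass to the limit.
\end{proof}

Thus $J$ generates the restriction of the circle action, which is effective by Lemma~\ref{lem:strata}, and $\{J,H\}=0$.

\begin{lemma}\label{lem:tangent}
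If $Q(p)=0$, then $T_pM$ is a complex subspace, and the differentials of the $z_i$ which vanish at $p$ are independent on it. If $Q(p)\ne0$, then $T_pM$ contains all nontrivial isotypic components of $T_p\cX$ under the stabilizer of $p$ in $\mbS^1$.
\end{lemma}

\begin{proof}
In the first case $T_pM=W$ and all $d_k>0$. So any variation of the vanishing $z_i$ extends, by varying $u$ and $v$, to a vector in the kernel of $d\sigma$ on $\C^n$. Projecting to $T_p\cX$ does not change these $z_i$-components. In the second case the equations divided by $Q$ are invariant functions near $p$.
\end{proof}

\subsection{The reduced spaces}

By \eqref{eq:omega}, the reduced form at the level $x=j$ is $d\Theta$ on $\{Q\ne0\}$, where
\begin{equation}\label{eq:Theta}
\Theta:=\tau\,d\arg\zeta+\sum_k\nu_k\,d\arg f_k .
\end{equation}
We will show that $H$ has no saddle points on $M_j$. The reason is that $\Phi$ is strictly convex in $\zeta$ wherever it can be critical.

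\begin{lemma}\label{lem:r}
Fix $x$ and write $r=\mathrm{const}\cdot\prod_{i\in\cT}(\tau+b_i)^{a_i/2}$ with $b_i\ge0$. If $r_{\tau\tau}\ge0$ at some $\tau\in(0,\tau_0]$, then $r_\tau\le aR/(2\tau_0)$ at that $\tau$. If $\sum_{b_i=0}a_i\ge2$, then $r_{\tau\tau}\ge0$ for all $\tau>0$.
\end{lemma}

\begin{proof}
Put $\alpha_i:=a_i/2\ge\frac12$ and $s_i:=\tau/(\tau+b_i)\in(0,1]$. Then
\[
\tau^2r_{\tau\tau}/r=\Bigl(\sum\alpha_is_i\Bigr)^2-\sum\alpha_is_i^2 .
\]
At least one $b_i$ is zero, and the corresponding $s_i$ equals $1$. The $s_i$ with $b_i>0$ increase with $\tau$, and the partial derivative of the right hand side with respect to such an $s_i$ is
\[
2\alpha_i\Bigl(\sum_l\alpha_ls_l-s_i\Bigr)\ge2\alpha_i\bigl(\tfrac12+\tfrac12s_i-s_i\bigr)\ge0 .
\]
So $\tau^2r_{\tau\tau}/r$ is nondecreasing. Once $r_{\tau\tau}$ is nonnegative it stays so, and then $r_\tau(\tau)\le r_\tau(\tau_0)\le aR/(2\tau_0)$ by \eqref{eq:rbound}. As $\tau\to0$, the expression tends to $\alpha^2-\alpha$ with $\alpha=\sum_{b_i=0}\alpha_i$. This gives the second claim.
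\end{proof}

\begin{lemma}\label{lem:max}
Let $p\in M\setminus\{p_1,\dots,p_m\}$ satisfy $Q(p)\ne0$, and let $(j,h):=F(p)$.
\begin{enumerate}
\item If $\nabla P\ne0$ at $p$, then $M_j$ is a smooth surface at the image of $p$. There $H$ is either regular or has a non-degenerate maximum.
\item If $\nabla P=0$ at $p$, then $h-H\ge\mathrm{const}\cdot\sum|z_i|^2$ on $J^{-1}(j)$ near $p$. Here the constant is positive and the sum is over the $i\in\cT$ with $z_i(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:strata}, either $\mbS^1$ acts freely at $p$, or $J^{-1}(j)$ is a fixed surface belonging to a vertical edge. In both cases $(\zeta,f_1,\dots,f_m)$ are local coordinates on the reduced space of $\cX$. Hence $(y,\zeta)$ embeds a neighborhood in $M_j$ into the zero set of $\Phi(j,\cdot,\cdot)$, and this function is smooth at the point. We have
\[
\nabla_\zeta\Phi=\beta\zeta+\sum\gamma_k(\zeta-G_k),\qquad\del_y\Phi=1+\sum\gamma_k\langle G_k-\zeta,G_k'\rangle .
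\]
At a critical point of $H$ we have $\nabla_\zeta\Phi=0$, that is, $\zeta=\sum\gamma_lG_l/\Gamma$. So $\del_y\Phi=\Xi>0$, and the Hessian of $H$ is $-d^2_\zeta\Phi/\Xi$. Since the $\nu_k$ are convex, it suffices to show that $\zeta\mapsto\tau(j,|\zeta|)$ has positive definite Hessian. At $\zeta=0$ this Hessian is $\beta$ times the identity. At $\zeta\ne0$ it is positive definite if $r_{\tau\tau}<0$. But $\nabla_\zeta\Phi=0$ forces $1/r_\tau\le m\eps/2$. Hence $r_\tau>aR/(2\tau_0)$, and $r_{\tau\tau}<0$ by Lemma~\ref{lem:r}.

(2) Here $\zeta(p)=0$ and $\sum_{b_i=0}a_i\ge2$. Lemma~\ref{lem:r} gives $r\le aR\tau/(2\tau_0)$ on $[0,\tau_0]$. So on $J^{-1}(j)$
\[
0=\Phi(j,y,\zeta)\ge\Phi(j,y,0)+\tau-\frac{m\eps}2\,r\ge\Phi(j,y,0)+\Bigl(1-\frac{m\eps aR}{4\tau_0}\Bigr)\tau .
\]
The function $\Phi(j,y,0)$ vanishes at $y=h$, is smooth there, and has derivative at least $1$ by \eqref{A1}. Finally, $\tau=|z_i|^2/(2a_i)$ on $J^{-1}(j)$ for each $i$ in the sum.
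\end{proof}

\subsection{Rank 0 points and their non-degeneracy}

\begin{proposition}\label{prop:rank0}
The points $p_1,\dots,p_m$ are focus-focus. All other rank $0$ points are elliptic-elliptic.
\end{proposition}

\begin{proof}
A rank $0$ point $p$ is fixed by $\mbS^1$, and at an isolated fixed point $dH=0$ by invariance. We go through the fixed points listed in Lemma~\ref{lem:strata}, using Lemmas~\ref{lem:criterion} and~\ref{lem:tangent}.

Let $Q(p)=0$, so that two coordinates $z_i,z_{i'}$ vanish, with $i\in\cB$. If $i'\in\cB\cup\cV$, then $\ell_i\circ F$ and $\ell_{i'}\circ F$ have the Hessians $|dz_i|^2$ and $|dz_{i'}|^2$. These are independent and their sum is definite. If $i'\in\cT$, then $p$ is an isolated fixed point at which $J$ is extremal. So $d^2J$ is definite, while the span also contains the form $|dz_i|^2$ of rank $2$.

Let $Q(p)\ne0$ and $z_i(p)=0$ with $i\in\cV$. Then $d^2J=\pm|dz_i|^2$, and its kernel is the tangent plane of the fixed surface. The top edge adjacent to a vertical edge has $a_{i'}=1$, so $\nabla P\neq0$. By Lemma~\ref{lem:max}(1), $d^2H$ is negative definite on the kernel of $d^2J$. Adding a suitable multiple of $d^2J$ makes it definite.

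Let $Q(p)\ne0$ and $z_i(p)=z_{i'}(p)=0$ with $i,i'\in\cT$. Then $T_pM$ is the $(z_i,z_{i'})$-plane, on which $d^2J$ is non-degenerate and indefinite. Its null cone is the tangent cone of the level set of $J$. By Lemma~\ref{lem:max}(2), $d^2H$ is negative on the nonzero vectors of this cone.

Finally let $p=p_k$. Then $T_pM$ is the $(u_k,v_k)$-plane. Choose coordinates $u,v$ on $M$ which differ from $u_k,v_k$ by phases and satisfy $uv=f_k$. They are Darboux coordinates at $p$, and $J-x_k=\frac12(|u|^2-|v|^2)$. The function
\[
\widehat\Phi:=\Phi-\tfrac12\sqrt{(x-x_k)^2+|f_k|^2}
\]
is smooth in $(x,y,\zeta)$ near the point. Indeed, $\zeta=G_k$ differs from $0$ and from the other $G_l$, and the corners of $\phi_+$, $\tau$ and the $\nu_l$ in the variable $x$ cancel. On $M$ the identity $\Phi=0$ reads
\[
\tfrac14(|u|^2+|v|^2)+\widehat\Phi\bigl(J,H,G_k(J,H)+uv/\eps\bigr)=0 .
\]
Take quadratic parts and rotate $u$. We find that the quadratic parts of $J$ and $H$ span a space containing
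\[
\tfrac14(|u|^2+|v|^2)+\mu\Re(uv),\qquad\mu:=\frac{|\nabla_\zeta\widehat\Phi|}\eps\ge\frac1{\eps\,r_\tau}-\frac{m-1}2 .
\]
By \eqref{eq:rbound} and \eqref{A2} we have $r_\tau<2/(m\eps)$ at $p_k$, so $\mu>\frac12$. The Hamiltonian vector field of the sum of this form and $J$ has the four distinct eigenvalues $\pm\sqrt{\mu^2-1/4}\pm\ii$. Thus $p_k$ is focus-focus.
\end{proof}

\subsection{Rank 1 points and integrability}

\begin{proposition}\label{prop:rank1}
All rank $1$ points are elliptic-regular.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{lem:criterion}(2). Suppose first that $z_i(p)=0$ for some $i\in\cB\cup\cV$. Then $\ell_i\circ F=\frac12|z_i|^2$, and by Lemma~\ref{lem:tangent} its Hessian is semidefinite with a symplectic plane as kernel. Otherwise $Q(p)\ne0$ and $p$ is not fixed. If $\nabla P\ne0$, then $L'/L$ is the tangent plane of $M_j$, and Lemma~\ref{lem:max}(1) applies. If $\nabla P=0$, then exactly one $z_i$ vanishes and $a_i\ge2$. The stabilizer $\Z_{a_i}$ acts nontrivially on the $z_i$-line, so this line lies in $T_pM$ and represents $L'/L$. Now Lemma~\ref{lem:max}(2) applies.
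\end{proof}

\begin{proposition}\label{prop:semitoric}
The system \eqref{eq:system} is compact and semitoric, with focus-focus points $p_1,\dots,p_m$.
\end{proposition}

\begin{proof}
All singular points are non-degenerate of the allowed types. In particular they form a set of measure zero. It remains to check that $M$ is connected. For $j\in[x_-,x_+]$ the set $J^{-1}(j)\cap\{Q=0\}$ is one orbit by Lemma~\ref{lem:fibers}. By Lemma~\ref{lem:max} and Proposition~\ref{prop:rank0}, $H|_{J^{-1}(j)}$ has no local minimum outside this orbit. So every $J^{-1}(j)$ is nonempty and connected, and hence the compact space $M$ is connected.
\end{proof}

\subsection{The polygon}

\begin{proposition}\label{prop:polygon}
The map $(x,I)$ from \eqref{eq:I} is a polygon map with image $\Delta$. If $0$ is an interior point of $D(x,y)$, then
\begin{equation}\label{eq:I2}
I(x,y)=y-\frac1{2\pi}\sum_k\oint_{\del D(x,y)}\nu_k\,d\theta_k,\qquad\theta_k=\arg(f_k/\zeta).
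\end{equation}
\end{proposition}

\begin{proof}
Let $(j,h)$ be an interior point of $F(M)$. The fiber over it is connected, so its image in $M_j$ is a piecewise smooth circle. By Lemma~\ref{lem:fibers} this circle is the boundary of the disk $D(j,h)$. Each coefficient in \eqref{eq:Theta} vanishes where the corresponding angle is undefined, so $\Theta$ has no residues. We apply Stokes' theorem twice, once on $\{H\ge h\}\subset M_j$ and once on $D(j,h)$ with $y=h$ held fixed. On the latter set $d\Theta=\Gamma\,d^2\zeta$. Thus
\[
\operatorname{area}\{H\ge h\}=\oint_{\del D}\Theta=\int_D\Gamma\,d^2\zeta=2\pi\bigl(\phi_+(j)-I(j,h)\bigr).
\]
So $I$ differs from the second component of a polygon map by a function of $x$, and $I=\phi_+$ on the upper boundary of $F(M)$. On $\del D$ we have $\tau+\sum\nu_k=\phi_+(j)-h$. Substituting this into $\oint\Theta$ gives \eqref{eq:I2}.

Near the lower boundary $y=\phi_-(x)$, for $x_-<x<x_+$, the points $0,G_1,\dots,G_m$ lie inside $D$. Hence the $\theta_k$ do not wind along $\del D$, and we may replace $\nu_k$ by $w_k$ in \eqref{eq:I2}. Then $2\pi I$ is the integral of $x\,d\theta_x+y\,d\theta_y+\sum w_k\,d\theta_k$, a primitive of $\om$, over the cycle in the fiber along which $\theta_y$ winds once and $\theta_x$ does not wind. This cycle and an $\mbS^1$-orbit form a basis of the first homology of the fiber. So $(x,I)$ are action coordinates all along the lower boundary, and therefore $(x,I)$ is a polygon map.

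As $y\to\phi_-(x)$, all $G_k$ tend to $0$ and $\del D$ tends to a circle of positive radius. Thus $d\theta_k\to0$ and $I\to\phi_-(x)$. So the image is $\Delta$.
\end{proof}

The computation also shows that the flow of $H$ runs clockwise along $\del D$. Note that $I(x,y)$ depends on the functions $\varrho_k$ only through their values at $(x,y)$.

\section{Constant coefficients and the heights}\label{sec:constant}

We now prove Theorem~\ref{thm:intro1}. Let $3\delta$ be the least vertical distance from a marked point to the graph of $\phi_-$ or $\phi_+$, and put
\[
R':=\frac{R\,\max_\Delta q}{\min_kq(x_k,y_k-\delta)},\qquad\eps_0:=\frac{\delta}{m(aR+2R')} .
\]
For $\eta$ in the cube $\mathcal Q:=\prod_k[y_k-\delta,y_k+\delta]$ define the constants
\begin{equation}\label{eq:rho}
\varrho_k:=\frac{r(x_k,\phi_+(x_k)-\eta_k)}{q(x_k,\eta_k)} .
\end{equation}

\begin{theorem}\label{thm:constant}
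Let $0<\eps<\eps_0$. For every $\eta\in\mathcal Q$, the system given by \eqref{eq:system} and \eqref{eq:rho} is a semitoric system on a compact K\"ahler surface. Its polygon is $\Delta$, and its marked points are $(x_k,I_k(\eta))$, where
\[
|I_k(\eta)-\eta_k|\le m\eps(R+2R'),\qquad|H(p_k)-\eta_k|\le m\eps R' .
\]
Moreover, there is $\eta\in\mathcal Q$ with $I_k(\eta)=y_k$ for all $k$.
\end{theorem}

\begin{proof}
Condition \eqref{A1} holds, and $|G_k|\le R'$ on $\Delta$. With $h:=H(p_k)$, the equation $\Phi=0$ at $p_k$ reads
\[
[h-\eta_k]+\bigl[\tau(x_k,\varrho_kq(x_k,h))-(\phi_+(x_k)-\eta_k)\bigr]=-\sum_{l\ne k}\nu_l\in[-m\eps R',0].
\]
Both brackets are increasing functions of $h$ which vanish at $h=\eta_k$. So both lie in $[-m\eps R',0]$. This proves the estimate for $H(p_k)$ and gives $\tau(p_k)\ge2\delta-m\eps R'>\delta$. Hence \eqref{A2} holds and Theorem~\ref{thm:main} applies. The equations are holomorphic, so $M$ is K\"ahler.

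To estimate $I$, note that $0\le\nu_k\le\eps(R+R')/2$ for $|\zeta|\le R$. Therefore
\[
\bigl\{\tau\le\phi_+-y-\tfrac12m\eps(R+R')\bigr\}\subset D\subset\{\tau\le\phi_+-y\}\subset\{|\zeta|\le R\}.
\]
The integral of $\beta$ over $\{\tau\le s\}$ is $2\pi s$. Since $\gamma_k\le\eps/(2|\zeta-G_k|)$, the integral of $\gamma_k$ over $D$ is at most $\pi\eps R$. Thus $|I(x,y)-y|\le\frac12m\eps(R+R')$, and the estimate for $I_k(\eta)=I(F(p_k))$ follows.

The value $H(p_k)$ is continuous in $\eta$, being the zero of a strictly increasing continuous function. The integrands in \eqref{eq:I} are uniformly integrable and $\del D$ has measure zero, so $I_k$ is continuous too. Since $m\eps(R+2R')<\delta$, the map
\[
\eta\mapsto\bigl(y_k+\eta_k-I_k(\eta)\bigr)_{k}
\]
sends $\mathcal Q$ to itself. By Brouwer's theorem it has a fixed point, and there $I_k(\eta)=y_k$ for all $k$.
\end{proof}

\begin{example}
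The polygon of the system of Hohloch \& Palmer \cite{HP} has $\phi_-=0$ and
\[
\phi_+(x)=\min(x+R_1+R_2,\ 2R_1,\ R_1+R_2-x),
\]
with marked points on the lines $x=\pm(R_2-R_1)$. Here $\psi(x)=x+R_1+R_2$, so $\cB$ and $\cT$ have one element each and $\cV$ is empty. The equations are $u_1v_1=\eps(z_1+\varrho_1z_2)$ and $u_2v_2=\eps(z_1-\varrho_2z_2)$. Theorem~\ref{thm:constant} realizes every pair of heights.
\end{example}

\begin{example}
For any $m\ge1$, take $\phi_-=0$ and $\phi_+(x)=2m^2-\sum_{k=1}^m(x-k)_+$ on $[0,m+1]$, with $x_k=k$. Choose $\varrho_k=1$ and $\eps=\frac12$. Then $M$ is the quotient by $\K$ of the subset of $\C^{2m+4}$ given by
\begin{gather*}
|z_1|^2+|z_2|^2+\sum_k|u_k|^2=4m^2,\qquad|z_3|^2+|z_4|^2=2m+2,\\
|z_3|^2-|u_k|^2+|v_k|^2=2k,\qquad2u_kv_k=z_1-e^{-2\pi\ii k/m}z_2\qquad(1\le k\le m),
\end{gather*}
and $(J,H)=\frac12(|z_3|^2,|z_2|^2)$. We have $a=1$ and $R=2m$. At $p_k$ we have $y=\tau$ and $\nu_l\le m$, so $2\tau(p_k)\ge\phi_+(k)-m^2>m^2/2$. This is \eqref{A2}. Thus the system is semitoric with exactly $m$ focus-focus points.
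\end{example}

\section{Prescribing the Taylor series}\label{sec:taylor}

In this section we prove Theorem~\ref{thm:intro2}. We first express the functions $E_k$ and $S$ through the values of $\varrho$, uniformly as $\eps\to0$. Then we solve for $\varrho$.

\subsection{The action near a focus-focus value}

Fix a marked point $(x_*,y_*)$ and let $C$, $n_*$ and $t=x-x_*$ be as in Section~\ref{sec:def}. Let $\varrho^0\in\R^m$ be given by \eqref{eq:rho} with $\eta_k=y_k$ for all $k$.

\begin{lemma}\label{lem:universal}
There are smooth functions $s$ and $e_k$, $k\in C$, of the variables $(\tilde t,y,\varrho,\eps)$, defined on a neighborhood $\mathcal N$ of $(0,y_*,\varrho^0,0)$, with the following properties.
\begin{enumerate}
\item At $(0,y_*,\varrho^0,0)$ we have $\del_{\varrho_k}e_k>0$, and $\del_{\varrho_l}e_k=0$ for $l\ne k$.
\item Let $(\eps,\varrho(x,y))$ be admissible. Wherever $(t/\eps,y,\varrho(x,y),\eps)\in\mathcal N$, evaluate $s$ and $e_k$ at this point and put
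\[
E_k:=\eps e_k,\qquad S:=2\pi y+\eps s+(\log\eps)\sum_{k\in C}E_k .
\]
Then \eqref{eq:S} holds.
\item If $F(p_k)$ lies in this range, then $E_k$ vanishes there. If also $\del_yE_k>0$ there, then $E_k$ is an Eliasson function at $p_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In Steps 1--3 the $\varrho_k$ are constant. This suffices for (2), because $I(x,y)$ depends only on $\varrho(x,y)$. In these steps ``smooth'' means smooth in all variables and parameters, also at $\eps=0$.

\emph{Step 1: rescaling.} Write $t=\eps\tilde t$, $w_l=(x_*-x_l)_++\eps\tilde w_l$ and $\nu_l=\eps\tilde\nu_l$. If $x_l=x_*$, then
\[
\tilde w_l=\tilde\nu_l+\tilde t_+=\tfrac12\Bigl(\tilde t+\sqrt{\tilde t^2+|\zeta-G_l|^2}\Bigr).
\]
If $x_l\ne x_*$, then $\tilde w_l-\tilde\nu_l$ is $0$ or $\tilde t$, and $\tilde\nu_l$ is a smooth multiple of $|\zeta-G_l|^2$. In that case $\tilde\nu_l\,d\theta_l$ is smooth. The equation $\Phi=0$ reads
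\[
|\zeta|=\prod_{i\in\cT}\bigl(2\ell_i(x,y+\textstyle\sum_lw_l)\bigr)^{a_i/2}.
\]
The right hand side depends on $\zeta$ only through $\eps\sum\tilde w_l$. At $\eps=0$ it equals $\bar r(y):=r(x_*,\phi_+(x_*)-y)$. For $x_l=x_*$ and $(\tilde t,\varrho,\eps)=(0,\varrho^0,0)$, the point $G_l$ lies inside, on or outside the circle $|\zeta|=\bar r(y)$ according as $y<y_l$, $y=y_l$ or $y>y_l$.

Fix $y_0<y_*$ close to $y_*$. By the contraction principle, for parameters near $(0,\varrho^0,0)$ and $|y-y_*|\le y_*-y_0$ the equation determines $|\zeta|$ as a continuous function of $y$ and $\theta_y=-\arg\zeta$. This function is smooth except where $\tilde t=0$ and $\zeta=G_k$ with $k\in C$. In particular $\del D$ is a radial graph.

\emph{Step 2: charts at the points $p_k$.} Let $k\in C$. By \eqref{eq:omega}, near $p_k$ the variety $\cX$ has Darboux coordinates $u,v,y,\theta_y$ and $w_l,\theta_l$ for $l\ne k$. Here $u,v$ differ from $u_k,v_k$ by phases, and $\arg(uv)=\theta_k$. Put $(u,v)=\sqrt\eps\,(\tilde u,\tilde v)$. Then $\tilde t=\frac12(|\tilde u|^2-|\tilde v|^2)$ and $\tilde w_k=\frac12|\tilde u|^2$, and the $k$-th equation of $M$ becomes
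\[
\tilde u\tilde v=|P|-\chi_k\,q\,e^{\ii\theta_y}.
\]
At $\eps=0$ we have $|P|=\bar r(y)$. At its zero, the right hand side then has the differential
\begin{equation}\label{eq:diff}
-(r_\tau+\varrho_k\del_yq)\,dy-\ii\varrho_kq\,d\theta_y,
\end{equation}
which is invertible and preserves orientation. The other equations express $\tilde w_l$ and $\theta_l$, $l\ne k$, as in Step~1. By the implicit function theorem, $y,\theta_y,\tilde w_l,\theta_l$ are $\mbS^1$-invariant analytic functions of $(\tilde u,\tilde v,\varrho,\eps)$.

Consider the closed form
\[
\varpi:=\frac1\eps(\om-dy\wedge d\theta_y)=\om_0(\tilde u,\tilde v)+\sum_{l\ne k}d\tilde w_l\wedge d\theta_l .
\]
It extends analytically to $\eps=0$. It equals $\om_0$ at the origin, because invariant functions are critical there, and $\tilde t$ is its momentum map. By \eqref{eq:diff}, at $\eps=0$ the quadratic part of $y$ is a nonzero multiple of $\Re(\tilde u\tilde v)$. So $(\tilde t,y)$ is a family of focus-focus germs for $\varpi$. Theorem~\ref{thm:eliasson} gives coordinates $(U,V)$, depending smoothly on $(\varrho,\eps)$, in which
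\[
\varpi=\om_0,\qquad\tilde t=\tfrac12(|U|^2-|V|^2),\qquad\Re(UV)=e_k(\tilde t,y,\varrho,\eps),\qquad\del_ye_k>0 .
\]
At $\tilde t=0$, the function $e_k$ vanishes exactly for $y=H(p_k)$. At $\eps=0$ this value solves $\varrho_kq(x_*,y)=\bar r(y)$. It depends only on $\varrho_k$ and has negative derivative with respect to $\varrho_k$. This proves (1).

\emph{Step 3: the action.} Along $\del D(x,y_0)$, the angle $\theta_l$ with $x_l=x_*$ has winding number $-1$ if $y_l<y_*$, and $0$ otherwise. So \eqref{eq:I2} shows that $I(x,y_0)+n_*t_+$ equals $y_0$ plus $\eps$ times a smooth function. By Stokes' theorem,
\[
2\pi(I+n_*t_+)=2\pi y+\eps\Bigl(\text{smooth}+\int_{[y_0,y]\times\mbS^1}\varpi_{\mathrm{red}}\Bigr),\qquad\varpi_{\mathrm{red}}:=\sum_ld\tilde w_l\wedge d\theta_l,
\]
where the cylinder is oriented by $dy\wedge d\theta_y$.

In the chart at $p_k$ write $UV=\xi+\ii\xi'$. There
\[
\varpi_{\mathrm{red}}=\frac{d\xi\wedge d\xi'}{2\sqrt{\tilde t^2+\xi^2+\xi'^2}},
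\]
the orientations agree by \eqref{eq:diff}, and the domain of integration is $\{\xi\le e_k\}$. Let $b$ be a bump function with small support which equals $1$ near $0$, and cut off by $b(\xi)b(\xi')$ in each chart. The remaining part of the integral is smooth by Step~1. In the chart,
\[
\int\frac{b(\xi')\,d\xi'}{2\sqrt{\tilde t^2+\xi^2+\xi'^2}}=-\log|\tilde t+\ii\xi|+\text{smooth}.
\]
Multiply by $b(\xi)$ and integrate over $\xi\le e_k$. By \eqref{eq:K}, and since $K$ is smooth where its second argument is negative, the result is $K(\tilde t,e_k)$ plus a smooth function. Hence there is a smooth $s$ with
\[
2\pi(I+n_*t_+)=2\pi y+\eps s+\eps\sum_{k\in C}K(\tilde t,e_k).
\]
The scaling rule in \eqref{eq:K} turns this into (2).

\emph{Step 4: variable coefficients.} Fix $\eps>0$. The charts of Step~2 give a smooth map $\iota(U,V,\varrho)$ to $\cX$. The closed form $\iota^*\varpi-\om_0$ vanishes on the slices $\varrho=\mathrm{const}$. By the Poincar\'e lemma along the slices, it equals $d(\sum_lg_l\,d\varrho_l)$ for some smooth functions $g_l$.

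Now let $\varrho=\varrho(x,y)$. Every point $p\in M$ also lies on the manifold with the constant coefficients $\varrho(F(p))$. So near $p_k$ we can write $p=\iota(U,V,\varrho(F(p)))$. The functions $(U,V)$ are coordinates on $M$, because $dF$ vanishes at $p_k$. They satisfy $J-x_*=\frac\eps2(|U|^2-|V|^2)$ and $E_k(J,H)=\eps\Re(UV)$. Since $dy\wedge d\theta_y=-d(\theta_y\,dH)$, there are smooth functions $g,g'$ on $M$ near $p_k$ with
\[
\om=\eps\om_0+d(g\,dJ+g'dH).
\]
The forms $\om_\lambda:=\eps\om_0+\lambda\,d(g\,dJ+g'dH)$, $0\le\lambda\le1$, agree at $p_k$, so they are symplectic nearby. We have $\om_\lambda\wedge dJ\wedge dH=\om\wedge dJ\wedge dH=0$, so $J$ and $H$ commute for each $\om_\lambda$. Moser's vector field for this path is a combination of the Hamiltonian vector fields of $J$ and $H$ for $\om_\lambda$. It therefore preserves $F$ and vanishes at $p_k$. Its flow carries $\om$ to $\eps\om_0$ without changing $F$. Rescaling by $\sqrt\eps$ proves (3).
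\end{proof}

\subsection{Proof of Theorem~\ref{thm:intro2}}

Number the focus-focus points of $(M',\om',F')$ so that on each fiber the flow of $H'$ meets them in increasing cyclic order. In our models the flow of $H$ runs clockwise along the radial graph $\del D$, and $\arg\zeta(p_k)=-2\pi k/m$. So the cyclic orders will agree.

For small $\eps$, let $\varrho^\eps\in\R^m$ be constants from Theorem~\ref{thm:constant} which realize the marked polygon. For these constants, the points $p_k$, $k\in C$, which belong to a marked point $(x_*,y_*)$ have a common value $F(p_k)=(x_*,h_*)$. The estimates in Theorem~\ref{thm:constant} show that $(h_*,\varrho^\eps)\to(y_*,\varrho^0)$ as $\eps\to0$. We will change $\varrho_k$, for $k\in C$, only near $(x_*,h_*)$.

\subsubsection*{The germs}
Let $E_k'$ and $S'$ be the functions in \eqref{eq:S} for $M'$, written in the coordinates $(x,y')$ on $F'(M')$. Keep $\varrho_l=\varrho_l^\eps$ for $l\notin C$, and consider the equations
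\begin{equation}\label{eq:solve}
y+\frac\eps{2\pi}\,s=\frac1{2\pi}\Bigl(S'+|\log\eps|\sum_{k\in C}E_k'\Bigr),\qquad e_k=\frac{E_k'}\eps\quad(k\in C).
\end{equation}
The unknowns are $y$ and $\varrho_k$, $k\in C$, as functions of $(x,y')$. The functions $s$ and $e_k$ are evaluated at $(t/\eps,y,\varrho,\eps)$. By Lemma~\ref{lem:universal}(2), the equations say that $S=S'$ and $E_k=E_k'$. At the focus-focus value of $F'$ they are solved by $(h_*,\varrho^\eps)$, because there all $E_k$ and $E_k'$ vanish and $S=2\pi y_*=S'$.

As $\eps\to0$, the Jacobian of the left hand sides with respect to the unknowns converges at this point. By Lemma~\ref{lem:universal}(1), the limit is a triangular matrix with diagonal entries $1$ and $\mu_k:=\del_{\varrho_k}e_k>0$, and its block belonging to the $\varrho_k$ is diagonal. So for small $\eps$ the implicit function theorem gives smooth germs $y(x,y')$ and $\varrho_k(x,y')$.

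Let a dot denote $\del_{y'}$ at the focus-focus value. The numbers $\dot S'$ and $\dot E_k'>0$ do not depend on $\eps$. The inverse Jacobian is bounded, so $\dot y$ and the $\dot\varrho_k$ are $O(1/\eps)$. Differentiating the first equation in \eqref{eq:solve}, and then the others, gives
\[
\dot y=\frac{|\log\eps|}{2\pi}\sum_{k\in C}\dot E_k'+O(1),\qquad\eps\dot\varrho_k=\frac{\dot E_k'}{\mu_k}+o(1).
\]
Hence $\dot y>0$ for small $\eps$, and we can regard $\varrho_k$ as a germ $\varrho_k^{\mathrm{loc}}(x,y)$ at $(x_*,h_*)$. Its derivative $\lambda_k:=\del_y\varrho_k^{\mathrm{loc}}(x_*,h_*)=\dot\varrho_k/\dot y$ satisfies
\[
\lambda_k>0,\qquad\eps\lambda_k=O(1/|\log\eps|).
\]
From now on $\eps$ is so small that $2m\eps\lambda_k\max_\Delta q<1$ for all $k$.

\subsubsection*{The extension}
Put $g:=\varrho_k^{\mathrm{loc}}-\varrho_k^\eps$. Choose a small rectangle around $(x_*,h_*)$ on which $0<\del_yg<2\lambda_k$ and on whose horizontal sides $g$ does not vanish. Choose the rectangles for different marked points to be disjoint. For small $\vartheta>0$ let $\varkappa$ be a smooth function which is the identity near $0$, is supported in $(-\vartheta,\vartheta)$ and satisfies $-\vartheta\le\varkappa'\le1$. Let $0\le b(x)\le1$ be a cutoff function which equals $1$ near $x_*$ and vanishes near the vertical sides. Define
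\[
\varrho_k:=\varrho_k^\eps+b(x)\,\varkappa(g(x,y))
\]
on the rectangle, and $\varrho_k:=\varrho_k^\eps$ elsewhere. For small $\vartheta$ this function is smooth and positive, it equals $\varrho_k^{\mathrm{loc}}$ near $(x_*,h_*)$, and
\[
|\varrho_k-\varrho_k^\eps|\le\vartheta,\qquad-2\lambda_k\vartheta\le\del_y\varrho_k\le2\lambda_k .
\]
Since $\del_y\log q$ has a positive lower bound on $\Delta$, condition \eqref{A1} holds for small $\vartheta$.

At each value $(x_*,h_*)$ we still have $\varrho=\varrho^\eps$. So the fibers over these values and the numbers $I(x_*,h_*)$ are unchanged. By the uniqueness in Lemma~\ref{lem:fibers} the points $p_k$ are unchanged as well, and \eqref{A2} holds. By Theorem~\ref{thm:main} the system is semitoric with the given marked polygon.

Under the local diffeomorphism $(x,y')\mapsto(x,y(x,y'))$, the functions $S$ and $E_k$ of Lemma~\ref{lem:universal} correspond to $S'$ and $E_k'$. In particular $\del_yE_k>0$, so the $E_k$ are Eliasson functions. Thus the Taylor series of the two systems agree, and Theorem~\ref{thm:classification} proves (1).

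\subsubsection*{Polynomial coefficients}
Approximate each $\varrho_k$ by a polynomial in $C^N(\Delta)$. Correct the polynomial by Hermite interpolation so that it has the same $N$-jet as $\varrho_k$ at all the values $(x_*,h_*)$. The correction tends to zero with the error of approximation.

Condition \eqref{A1} is open in $C^1(\Delta)$, because $\del_y\log q$ is a continuous map from the compact set $\Delta$ to $(0,\infty]$. As above, \eqref{A2} and the marked polygon are unchanged. By Lemma~\ref{lem:universal}, the $N$-jets of $S$ and of the $E_k$ are unchanged too. So the Taylor series agree with those of $M'$ up to order $N$. Since $N\ge1$, the twisting index agrees as well. This proves (2). \qed

\begin{thebibliography}{99}

\bibitem{AAK} M.~Abouzaid, D.~Auroux and L.~Katzarkov, Lagrangian fibrations on blowups of toric varieties and mirror symmetry for hypersurfaces, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, \textbf{123} (2016), 199--282.

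\bibitem{AHP} J.~Alonso, S.~Hohloch and J.~Palmer, The twisting index in semitoric systems, arXiv:2309.16614.

\bibitem{Au} D.~Auroux, Mirror symmetry and T-duality in the complement of an anticanonical divisor, \emph{J. G\"okova Geom. Topol.}, \textbf{1} (2007), 51--91.

\bibitem{BF} A.~V. Bolsinov and A.~T. Fomenko, \emph{Integrable Hamiltonian systems}, Chapman \& Hall/CRC, Boca Raton, 2004.

\bibitem{De} T.~Delzant, Hamiltoniens p\'eriodiques et images convexes de l'application moment, \emph{Bull. Soc. Math. France}, \textbf{116} (1988), 315--339.

\bibitem{DMH} A.~De Meulenaere and S.~Hohloch, A family of semitoric systems with four focus-focus singularities and two double pinched tori, arXiv:1911.11883.

\bibitem{El} L.~H. Eliasson, \emph{Hamiltonian systems with Poisson commuting integrals}, PhD thesis, University of Stockholm, 1984.

\bibitem{Gr} M.~Gross, Examples of special Lagrangian fibrations, in \emph{Symplectic geometry and mirror symmetry (Seoul, 2000)}, World Scientific, 2001, 81--109.

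\bibitem{HS} J.~Hausen and H.~S\"u\ss, The Cox ring of an algebraic variety with torus action, \emph{Adv. Math.}, \textbf{225} (2010), 977--1012.

\bibitem{HP} S.~Hohloch and J.~Palmer, A family of compact semitoric systems with two focus-focus singularities, \emph{J. Geom. Mech.}, \textbf{10} (2018), 331--357.

\bibitem{IS} N.~Ilten and H.~S\"u\ss, Polarized complexity-1 $T$-varieties, \emph{Michigan Math. J.}, \textbf{60} (2011), 561--578.

\bibitem{LFP1} Y.~Le Floch and J.~Palmer, Semitoric families, arXiv:1810.06915.

\bibitem{LFP2} Y.~Le Floch and J.~Palmer, Families of four-dimensional integrable systems with $S^1$-symmetries, arXiv:2307.10670.

\bibitem{MZ} E.~Miranda and N.~T. Zung, Equivariant normal form for nondegenerate singular orbits of integrable Hamiltonian systems, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, \textbf{37} (2004), 819--839.

\bibitem{Mu} H.~Mura, Semitoric systems with $2n$ focus-focus singularities, arXiv:2608.28197.

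\bibitem{Pa} J.~Palmer, Integrable systems with symmetries: toric, semitoric, and beyond, arXiv:2510.05337.

\bibitem{PPT} J.~Palmer, \'A.~Pelayo and X.~Tang, Semitoric systems of non-simple type, arXiv:1909.03501.

\bibitem{PT} \'A.~Pelayo and X.~Tang, Vu Ngoc's conjecture on focus-focus singular fibers with multiple pinched points, arXiv:1803.00998.

\bibitem{PVN09} \'A.~Pelayo and S.~\vungoc, Semitoric integrable systems on symplectic 4-manifolds, \emph{Invent. Math.}, \textbf{177} (2009), 571--597.

\bibitem{PVN11} \'A.~Pelayo and S.~\vungoc, Constructing integrable systems of semitoric type, \emph{Acta Math.}, \textbf{206} (2011), 93--125.

\bibitem{SZ} D.~A. Sadovski\'\i\ and B.~I. Zhilinski\'\i, Monodromy, diabolic points, and angular momentum coupling, \emph{Phys. Lett. A}, \textbf{256} (1999), 235--244.

\bibitem{VN03} S.~\vungoc, On semi-global invariants for focus-focus singularities, \emph{Topology}, \textbf{42} (2003), 365--380.

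\bibitem{VN07} S.~\vungoc, Moment polytopes for symplectic manifolds with monodromy, \emph{Adv. Math.}, \textbf{208} (2007), 909--934.

\bibitem{VNW} S.~\vungoc\ and C.~Wacheux, Smooth normal forms for integrable Hamiltonian systems near a focus-focus singularity, arXiv:1103.3282.

\bibitem{Wa} C.~Wacheux, Local model of semi-toric integrable systems: theory and applications, arXiv:1408.1166.

\end{thebibliography}

\end{document}
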